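\documentclass[5p,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{{\mathsf T}}
\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{Irreducible Darboux Transformations of Every Even Order
and the Bagrov-Samsonov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Darboux transformation between two real non-singular Schr\"odinger
operators is {\em irreducible} if it cannot be performed in two stages
through a third such operator. According to a conjecture of Bagrov and
Samsonov, this happens only in orders one and two. The conjecture is
disproved here: on the real line the orders of irreducible transformations
are precisely $1,2,4,6,\ldots$. The examples are built from a single Jordan
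chain, and both Hamiltonians can be chosen essentially self-adjoint.
No counterexample exists if the potential is bounded below by $-a-bx^2$,
and the exponent 2 cannot be increased.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We present infinite families of higher order Darboux transformations which
cannot be factorised into non-singular transformations of lower order.
Let
\begin{equation}
  \cH=-\partial_x^2+V(x),\qquad \tH=-\partial_x^2+\widetilde V(x),
\end{equation}
with real potentials $V,\widetilde V\in C^\infty(\R)$. By an
{\em intertwiner} of order $N\ge1$ from $\cH$ to $\tH$ we mean a differential
operator $L=\partial_x^N+\cdots$, with real coefficients in $C^\infty(\R)$,
such that
\begin{equation}
  L\cH=\tH L.
\end{equation}
It is {\em irreducible} if it is not a product $L_2L_1$ of intertwiners
passing through a third Hamiltonian of the same kind.

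Intertwiners are the supercharges of higher derivative supersymmetric
quantum mechanics \cite{ais}. Each of them splits into first order Darboux
steps \cite{crum,bs} if singular or complex intermediate potentials are
allowed. When they are not allowed, some second order blocks cannot be split.
Examples arise from two adjacent excited states \cite{krein}, from two complex
conjugate energies \cite{aicd} and from a repeated energy \cite{confl}.
Bagrov and Samsonov \cite{bs,sam} conjectured that no larger blocks are
needed: {\em every intertwiner is a product of intertwiners of orders one and
two}. Andrianov and Sokolov \cite{as,sok} proved this for potentials which
exceed a positive constant near infinity and obey WKB type bounds on $V'$ and
$V''$, with a restriction on the real factorisation energies. See \cite{ai}
for a review.

We decide the question for smooth potentials on the line. The main results
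are the following two.
\begin{itemize}
\item[(A)] {\em If $\cH$ is in the limit circle case at both ends, for example
$V=-x^4$, it has an irreducible intertwiner of every even order.}
\item[(B)] {\em For every even $N\ge4$ there is an irreducible intertwiner of
order $N$ for which both $\cH$ and $\tH$ are essentially self-adjoint on
$C_0^\infty(\R)$.}
\end{itemize}
Their scope is delimited by a third statement.
\begin{itemize}
\item[(C)] {\em An intertwiner is a product of intertwiners of orders one and
two if its order is odd, or if $V\ge-a-bx^2$ for some constants $a,b$.}
\end{itemize}
Thus irreducible intertwiners of order $N$ exist if and only if $N=1$ or $N$
is even.

The method is to write the Wronskian of $2n$ seed functions as the determinant
of a real symmetric $n\times n$ matrix which increases with $x$. Such matrices
are familiar from the Gel'fand-Levitan and double commutation methods
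\cite{gl,gt} and from their extension to Jordan blocks \cite{sakh}. We take the
initial value of the matrix large, {\em indefinite} and anti-triangular. The
determinant then has no node, although all the smaller leading minors vanish
at the origin.

The general scheme is set up in section two, where (C) is also derived.
The irreducible transformations (A) and (B) are constructed in section three.
A summary and some comments are given in the last section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wronskian Scheme for Non-singular Factorisation}

We write $\W[f,g]=fg'-f'g$, so that
\begin{equation}
  \W[f,g]'=(\cH f)g-f\,\cH g,
  \label{green}
\end{equation}
and $\dagger$ denotes the formal transpose. The following facts of Weyl's
theory \cite{teschl} will be used freely. The expression $\cH$ is essentially
self-adjoint on $C_0^\infty$ if and only if both ends are in the limit point
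case. At a limit point end $\W[f,g]\to0$, provided that $f,g,\cH f,\cH g$ are
square integrable there. At a limit circle end all solutions of $\cH f=Ef$ are
square integrable, with norms locally bounded in $E$ for fixed Cauchy data.
By variation of constants, all solutions of $\cH^kf=0$ are then square
integrable as well.

\medskip\noindent{\em Kernels.}
The real kernel $K$ of an intertwiner is invariant under $\cH$, and the
Wronskian $\W_K$ of a basis of $K$ has no node. Conversely, let $K$ be a finite
dimensional invariant space of smooth real functions with nodeless Wronskian,
and let $L$ be the monic operator with kernel $K$. As $L\cH$ annihilates $K$,
it is divisible by $L$ on the right. Comparison of the three highest
coefficients shows that $L$ is an intertwiner, with Crum's formula
\begin{equation}
  \widetilde V=V-2\partial_x^2\log|\W_K|.
  \label{crum}
\end{equation}
Right division also shows that {\em the factorisations $L=L_2L_1$ correspond to
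the proper non-zero invariant subspaces of $K$ with nodeless Wronskian}.

Let $P(E)=\det(E-\cH|_K)$. Then
\begin{gather}
  L^\dagger L=P(\cH),\qquad LL^\dagger=P(\tH),
  \label{alg}\\
  \W[Lf,Lg]=P(E)\,\W[f,g]
  \label{det}
\end{gather}
for any two solutions $f,g$ of energy $E$. For $L=\partial_x-u'/u$ this is a
direct calculation. In general, choose a complete invariant flag in the
complexification of $K$. Its Wronskians are non-zero on a dense open set, on
which $L$ is a product of first order steps. The identities follow there, and
everywhere by continuity.

\medskip\noindent{\em The Gram form.}
Let $K$ be an invariant space of dimension $2n$, whose Wronskian may have
nodes. Suppose that $P=Q^2$ with $Q=\sum_kq_kE^k$ real and monic, and that $K$
is {\em cyclic}, that is, generated under $\cH$ by one element. Then
$K_0=Q(\cH)K$ is the kernel of $Q(\cH)$ in $K$. It is cyclic and has dimension
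$n$. The skew form
\begin{equation}
  [F,G]=\sum_kq_k\sum_{i+j=k-1}\W[\cH^iF,\cH^jG]
\end{equation}
satisfies, by \eqref{green} and telescoping,
\begin{align}
  [F,G]'&=G\,Q(\cH)F-F\,Q(\cH)G,\nonumber\\
  [\cH F,G]-[F,\cH G]&=\W[Q(\cH)F,G]\nonumber\\
  &\qquad-\W[F,Q(\cH)G].
  \label{tele}
\end{align}
On a cyclic space with generator $e$, a skew form for which $\cH$ is symmetric
is zero, since its value on $(\cH^ie,\cH^je)$ depends only on $i+j$.
Hence $[\,\cdot,\cdot\,]$ vanishes on $K_0$, and
\begin{equation}
  \Pi_x\bigl(Q(\cH)F,g\bigr)=[F,g](x)\quad(F\in K,\ g\in K_0)
  \label{Pidef}
\end{equation}
is a well defined bilinear form on $K_0$. By \eqref{tele},
\begin{gather}
  \partial_x\Pi_x(f,g)=fg,
  \label{mono}\\
  \Pi_x(\cH f,g)-\Pi_x(f,\cH g)=\W[f,g].
  \label{disp}
\end{gather}
By \eqref{disp}, $\cH$ is symmetric for the skew part of $\Pi_x$. That part
therefore vanishes, and $\Pi_x$ is symmetric.

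Take a basis $f_i=Q(\cH)F_i$ of $K_0$ and put $\Pi_{ij}(x)=\Pi_x(f_i,f_j)$.
In the basis $\{F_i,f_i\}$ of $K$, the matrix of $[\,\cdot,\cdot\,]$ has
determinant $(\det\Pi)^2$. On the other hand, $[F,G]$ is a bilinear form in the
derivatives of orders $0,\ldots,2n-1$, whose matrix is anti-triangular with
entries $\pm1$ on the anti-diagonal. Therefore
\begin{equation}
  |\W_K|=|\det\Pi|.
  \label{WPi}
\end{equation}

Let $v$ be the column of the $f_i$, so that $\cH v=Rv$ with a constant matrix
$R$. Equations \eqref{mono} and \eqref{disp} read $\Pi'=vv^\tp$ and
$R\Pi-\Pi R^\tp=vv'^\tp-v'v^\tp$. If $\det\Pi$ has no node, put
$\tilde v=\Pi^{-1}v$ and $\tau=v^\tp\tilde v=\partial_x\log|\det\Pi|$. Then
\begin{align*}
  v''&=\Pi\tilde v''+\tau'v+\tau v'+(v^\tp\tilde v')v,\\
  Rv&=\Pi R^\tp\tilde v+(v'^\tp\tilde v)v-\tau v'.
\end{align*}
The sum of the left hand sides is $Vv$, and $\widetilde V=V-2\tau'$. Hence
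\begin{equation}
  \tH\tilde v=R^\tp\tilde v,\qquad(\Pi^{-1})'=-\tilde v\tilde v^\tp.
  \label{dual}
\end{equation}

\medskip\noindent{\em Powers of the Hamiltonian.}
The factorisation is controlled by the following property:
\begin{itemize}
\item[(S)] every power of $\cH$ is essentially self-adjoint on $C_0^\infty(\R)$.
\end{itemize}
By theorems of Chernoff \cite{chernoff} (for $b=0$) and Kato \cite{kato},
(S) holds whenever $V$ is smooth and $\cH+a+bx^2\ge0$ on $C_0^\infty(\R)$ for
some constants $a,b$.

It follows that {\em a Hamiltonian with an intertwiner of odd order has
property} (S). Indeed, let $\sH$ be any self-adjoint extension of $\cH$.
Then $P(\sH)$ is a self-adjoint extension of the non-negative operator
$L^\dagger L$ on $C_0^\infty$, whose deficiency indices are at most $2N$.
Its negative spectral subspace thus has dimension at most $2N$. For odd $N$ we
have $P<0$ near $-\infty$. So $\sH$ is bounded below, and Chernoff's theorem
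applies.

In the rest of this section we assume (S) and prove that every intertwiner
from $\cH$ is a product of intertwiners of orders one and two. This gives both
parts of (C). Let $\sH$ be the closure of $\cH$. We need three consequences
of (S).
\begin{itemize}
\item[(i)] If $Q$ is a real non-constant polynomial, $Q(\cH)f=0$ and $f$ is
square integrable near one end, then so is $\cH f$.
\item[(ii)] $P\ge0$ on the spectrum of $\sH$. If a solution of $\cH\psi=E\psi$
is square integrable near one end, then so is $L\psi$.
\item[(iii)] $\tH$ has property (S).
\end{itemize}
By (S), $C_0^\infty$ is dense in each domain $D(\sH^k)$ for the graph norm.
For real $Q$ of degree $k$ the closure of $Q(\cH)$ is therefore the self-adjoint
operator $Q(\sH)$, so $g,\,Q(\cH)g\in L^2$ implies $g\in D(\sH^k)$. Taking
$g=\chi f$, with $\chi$ a smooth cut-off to the end in question, we get (i).
The identity $\|L\varphi\|^2=(\varphi,P(\cH)\varphi)$ on $C_0^\infty$ shows
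that $P(\sH)\ge0$ and that $L$ is bounded from $D(\sH^N)$ to $L^2$. Since
$\chi\psi\in D(\sH^N)$, we get (ii).

For (iii), take a non-real $\zeta$, in either half plane, such that
$E^k-\zeta$ and $P(E)$ are coprime. Suppose that $g\in L^2$ and
$\tH^kg=\zeta g$. The functional $\varphi\mapsto\int gL\varphi\,dx$ is
continuous on $D(\sH^N)$. It vanishes on $(\cH^k-\zeta)C_0^\infty$, which is
dense there because $\sH^k-\zeta$ maps $D(\sH^{N+k})$ continuously onto
$D(\sH^N)$. Hence $L^\dagger g=0$, so $P(\tH)g=0$ and $g=0$. This proves (iii).
The argument for (ii), applied to $L^\dagger$, now gives $P\ge0$ on the
spectrum of $\tH$, too.

By (iii) and induction on $N$, it suffices to find in $K$ one invariant
subspace of dimension one or two with nodeless Wronskian. For $E$ outside the
spectrum, let $\psi_\pm$ be the Weyl solutions, square integrable at
$\pm\infty$. There are three cases.

\medskip\noindent{\em Case 1: $P$ has a non-real zero $E$.}
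By \eqref{det}, $L\psi_+$ and $L\psi_-$ are linearly dependent. If neither
vanished, (ii) would give $\tH$ an eigenfunction in $L^2$ with non-real energy,
contrary to (iii). So $L\psi_\pm=0$ for one of the two signs. The real and
imaginary parts of this solution span the required subspace, since
\begin{equation}
  \W[\psi_\pm,\bar\psi_\pm](x)=(E-\bar E)\int_{\pm\infty}^x|\psi_\pm|^2dx\neq0.
\end{equation}

\medskip\noindent{\em Case 2: $P$ takes negative values on $\R$.}
Let $(\alpha,\beta)$, with $-\infty\le\alpha<\beta<\infty$, be a component of
$\{P<0\}$. It is free of the spectra of both Hamiltonians. We use the Pr\"ufer
angle of a real solution, $(f,f')=\rho(\sin\theta,\cos\theta)$. For
$\alpha<E<\beta$ the Weyl solutions are independent, so their angles
$\theta_\pm(x,E)$ can be chosen continuous with
\begin{equation}
  \theta_+<\theta_-<\theta_++\pi.
  \label{order}
\end{equation}
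As is well known \cite{gst}, $\theta_-$ is strictly increasing in $E$ and
$\theta_+$ is strictly decreasing. On the projective line of Cauchy data at
$x=0$, consider the arcs
\begin{equation}
  I_E=[\theta_+,\theta_-],\qquad J_E=[\theta_-,\theta_++\pi],
\end{equation}
and the corresponding arcs $\tilde I_E,\tilde J_E$ for $\tH$. As $E$ increases,
$I_E,\tilde I_E$ expand and $J_E,\tilde J_E$ shrink.

On Cauchy data $L$ acts as a matrix $M(E)$, polynomial in $E$, with determinant
$P(E)<0$. It reverses the orientation of the projective line, and by (ii) it
maps the Weyl solutions to those of $\tH$. Hence it maps $J_E$ onto $\tilde I_E$
and $I_E$ onto $\tilde J_E$. We claim that the singular matrix $M(\beta)$
annihilates a point of the non-empty compact set $\bigcap_EJ_E$. Otherwise the
projective maps $M(E)$ would converge to a constant as $E\uparrow\beta$,
uniformly near that set, and the expanding arcs $\tilde I_E$ would contract to
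a point.

Thus $K$ contains a solution $u_\beta$ of energy $\beta$ whose angle at $x=0$
lies between the limits of $\theta_-$ and $\theta_++\pi$ as $E\uparrow\beta$.
These limits are themselves angles of solutions of energy $\beta$, so the same
holds at every $x$. Fix $E_0\in(\alpha,\beta)$. By strict monotonicity,
\begin{equation}
  \theta_-(x,E_0)<\theta_{u_\beta}(x)<\theta_+(x,E_0)+\pi\quad(x\in\R).
  \label{ubeta}
\end{equation}
If $\alpha$ is finite, the same argument with $I_E$ and $E\downarrow\alpha$
gives $u_\alpha\in K$ of energy $\alpha$ with
$\theta_+(x,E_0)<\theta_{u_\alpha}(x)<\theta_-(x,E_0)$. Then
$\W[u_\alpha,u_\beta]$ has no node. If $\alpha=-\infty$, then $E_0$ lies below
the spectrum, and the diagonal Green function
$\sin\theta_+\sin\theta_-/\sin(\theta_+-\theta_-)$ at $E_0$ is positive.
By \eqref{order} the interval $(\theta_+,\theta_-)$ contains a multiple of
$\pi$, and \eqref{ubeta} shows that $u_\beta$ itself has no node.

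\medskip\noindent{\em Case 3: $P=Q^2$ with only real zeros.}
If $K$ is not cyclic, it contains two independent solutions of the same energy,
and their Wronskian is a non-zero constant. So let $K$ be cyclic. For
$u=Q(\cH)F\in K_0$ with $\cH u=E_0u$, put $u_1=Q_1(\cH)F$, where
$Q_1=Q/(E-E_0)$. Then $(\cH-E_0)u_1=u$, and \eqref{Pidef} reduces to
$\Pi_x(u,u)=\W[u_1,u]$. It is therefore enough to find an eigenvector
$u\in K_0$ for which $\Pi_x(u,u)$ has no node.

By \eqref{WPi} the signature of $\Pi_x$ is constant. If $\Pi_x$ is positive
definite, any eigenvector will do. If not, the subsets $\{\Pi_x(f,f)\le0\}$ of a
unit sphere in $K_0$ are non-empty, compact and decreasing in $x$, so they have
a common point. By \eqref{mono} this point belongs to the subspace
$X\subset K_0$ of functions square integrable at $+\infty$. Hence the limit form
$\Pi_\infty$ on $X$ is not positive definite. By (i) the space $X$ is invariant,
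and by \eqref{disp} $\cH$ is symmetric for $\Pi_\infty$.

If $\cH|_X$ is not diagonalisable, an eigenvector $u=(\cH-E_0)g$ with $g\in X$
has $\Pi_\infty(u,u)=0$. If it is diagonalisable, its eigenvalues are simple
and the eigenvectors form a $\Pi_\infty$-orthogonal basis. In both cases some
eigenvector has $\Pi_\infty(u,u)\le0$, and then $\Pi_x(u,u)<0$ for all $x$.
This completes the proof of (C).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducible Transformations of Even Order}

Let $y(x,E)$ and $z(x,E)$ solve the Schr\"odinger equation at energy $E$, with
real Cauchy data at $x=0$ which are independent of $E$ and satisfy
$\W[z,y]=1$. Take $\lambda>0$ and a real polynomial
$t(E)=\sum_{k=0}^{n-1}t_kE^k$ with $t_0=1$. The seed functions are the Taylor
coefficients in
\begin{equation}
  u(x,E)=y+\lambda E^nt(E)z=\sum_{j\ge0}u_j(x)E^j.
  \label{seed}
\end{equation}
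They form a Jordan chain, $\cH u_0=0$ and $\cH u_j=u_{j-1}$. We put
\begin{equation}
  K=\text{span}\{u_0,u_1,\ldots,u_{2n-1}\}.
\end{equation}
This space is cyclic, with $Q=E^n$. Its only non-zero invariant subspaces are
those spanned by $u_0,\ldots,u_{k-1}$, for $1\le k\le2n$.

In the basis $v=(u_0,\ldots,u_{n-1})^\tp$ of $K_0$, \eqref{Pidef} gives
\begin{equation}
  \Pi_{ij}=\sum_{l=0}^j\W[u_{i+1+l},u_{j-l}]\quad(0\le i,j<n).
  \label{Piij}
\end{equation}
The Cauchy data of $u_1,\ldots,u_{n-1}$ vanish at the origin, so only the term
$l=j$ survives there. With $t_k=0$ for $k<0$ we obtain
\begin{equation}
  \Pi(x)=\lambda T+\int_0^xvv^\tp dx,\qquad T_{ij}=t_{i+j+1-n}.
  \label{Pi}
\end{equation}
Note that $v$ is independent of $\lambda$ and $t$.

By \eqref{WPi} and \eqref{Piij}, $\W[u_0,\ldots,u_{2k-1}]$ is, up to sign, the
leading $k\times k$ minor of $\Pi$. For $k<n$ the first row of this minor is
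zero at $x=0$. This excludes all proper right factors of even order. If $\cH$
does not have property (S), it has no intertwiner of odd order at all. We have
arrived at the following criterion: {\em if $\cH$ violates} (S) {\em and
$\det\Pi$ has no node, then
\begin{align}
  Lf&=\frac{\W[u_0,\ldots,u_{2n-1},f]}{\W[u_0,\ldots,u_{2n-1}]},\nonumber\\
  \widetilde V&=V-2\partial_x^2\log|\det\Pi|
  \label{final}
\end{align}
define an irreducible intertwiner of order $2n$.}

\medskip\noindent{\em Limit circle potentials.}
Let $\cH$ be in the limit circle case at both ends. It violates (S), and all
$u_j$ belong to $L^2(\R)$. Take $t=1$, so that $T$ is an orthogonal matrix.
The norm of the integral in \eqref{Pi} is at most $\sum_{j<n}\|u_j\|^2$. Hence
$\det\Pi$ is bounded away from zero as soon as
\begin{equation}
  \lambda>\sum_{j=0}^{n-1}\|u_j\|^2.
  \label{bound}
\end{equation}
This proves (A).

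The simplest counterexample has $V=-x^4$ and $n=2$. Here $u_0$ can be taken as
the even solution $|x|^{1/2}J_{-1/6}(|x|^3/3)$, and $u_1$ solves $\cH u_1=u_0$
with zero Cauchy data. Then
\begin{equation}
  \det\Pi=\int_0^x\!u_0^2\int_0^x\!u_1^2
  -\Bigl(\lambda+\int_0^x\!u_0u_1\Bigr)^2<0,
\end{equation}
while $\W[u_1,u_0]=\int_0^xu_0^2$ changes sign.

In order four the energies need not coincide. Keep a limit circle potential,
with $n=2$, $t=1$ and \eqref{bound}, and take as seeds the solutions $u(x,E_i)$
at four distinct real energies close to zero. The Wronskians of pairs are
\begin{equation*}
  (E_i-E_j)\Bigl(\lambda(E_i+E_j)+\int_0^xu(x,E_i)u(x,E_j)dx\Bigr),
\end{equation*}
and each has a node near the origin. The full Wronskian is, up to sign, the
determinant with rows $(u,u',E_iu,E_iu')$. By Laplace expansion it is a
polynomial in the $E_i$ and the Wronskians of pairs. It is therefore holomorphic
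in the $E_i$ and bounded, uniformly in $x$, on a polydisc. The same holds on a
smaller polydisc after division by $\prod_{i<j}(E_j-E_i)$, by the maximum
principle on a torus with distinct radii. As the $E_i$ tend to zero, the
quotient thus tends to $\W[u_0,\ldots,u_3]$ uniformly on $\R$, and so has no
node. This intertwiner is again irreducible.

\medskip\noindent{\em Essentially self-adjoint Hamiltonians.}
We turn to (B), with $n\ge2$. Let $\cH_0=-\partial_x^2-x^4$, and let $f$ be a
real non-zero solution of $\cH_0f=f$. We apply a double commutation \cite{gt}
near infinity. Put
\begin{equation}
  F(x)=\int_x^\infty f^2dx,\qquad\phi=f/F,
\end{equation}
and let $V$ be any smooth {\em even} potential with
\begin{equation}
  V=-x^4-2\partial_x^2\log F\quad(x\ge1).
  \label{VB}
\end{equation}
For $x\ge1$ we have $\cH\phi=\phi$, by the calculation leading to \eqref{dual}
with $v=f$ and $\Pi=-F$. Since $\phi^2=(1/F)'$, the solution $\phi$ is not
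square integrable. So both ends are in the limit point case, and $\cH$ is
essentially self-adjoint.

If $\cH_0g=Eg$ with $E\neq1$, substitution shows that
\begin{equation}
  \hat g=g+m\phi,\qquad m=\frac{\W[f,g]}{1-E},\qquad m'=fg,
  \label{hat}
\end{equation}
solves $\cH\hat g=E\hat g$ for $x\ge1$. The map $g\mapsto\hat g$ is analytic in
$E$. It is bijective, because $\hat g=0$ forces $m\propto F$ and $g\propto f$,
hence $g=0$.

Let $c(x,E)$ and $s(x,E)$ be the solutions for $\cH$ with Cauchy data $(1,0)$
and $(0,1)$ at the origin. Write either of them in the form \eqref{hat} and
expand at $E=0$. The Taylor coefficients $g_j$ are square integrable, as
$\cH_0$ is in the limit circle case, and
$m_j(x)=m_j(\infty)-\int_x^\infty fg_j$. Hardy's inequality in the variable $F$
gives
\begin{equation}
  \int_1^\infty\phi^2\Bigl(\int_x^\infty fg_j\Bigr)^2dx
  \le4\int_1^\infty g_j^2dx.
\end{equation}
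Hence there are real numbers $A_j,B_j$ such that the Taylor coefficients of $c$
and $s$ satisfy
\begin{equation}
  c_j-A_j\phi,\ \ s_j-B_j\phi\in L^2(1,\infty).
  \label{AB}
\end{equation}
We write $A=\sum A_jE^j$ and $B=\sum B_jE^j$ as formal series.

In the limit point case $(A_0,B_0)\neq(0,0)$. By \eqref{AB} the first two
coefficients $\psi_0\neq0$ and $\psi_1$ of $Bc-As$ are square integrable at
$+\infty$, and $\cH\psi_1=\psi_0$. Integrating
$\W[\psi_1,\psi_0]'=\psi_0^2$, we find
\begin{equation}
  A_0B_1-A_1B_0=\int_0^\infty\psi_0^2dx>0.
  \label{nondeg}
\end{equation}
We assume $A_0\neq0$. Otherwise $c$ and $s$ exchange their roles below, which
changes only some irrelevant signs. The function $A_0c_1-A_1c_0$ is square
integrable at $+\infty$, but its image $A_0c_0$ under $\cH$ is not. By (i),
$\cH$ violates (S).

Take $y=c+\eta s$ and $z=-s$ in \eqref{seed}, with $\eta$ small. By \eqref{AB}
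and parity,
\begin{align}
  &v(x)=w_\pm\phi(|x|)+h_\pm(x)\quad(\pm x>0),\nonumber\\
  &w_\pm=(A_j\pm\eta B_j)_{0\le j<n}\neq0,
\end{align}
where $h_\pm$ are square integrable and $\phi$ is extended by zero to $[0,1)$.
The function $\xi^\tp v$ is square integrable at $\pm\infty$ exactly when $\xi$
lies in the hyperplane $X_\pm=\{\xi\in\R^n\mid\xi^\tp w_\pm=0\}$. On $X_\pm$
the form $\Pi(x)$ tends, as $x\to\pm\infty$, to $\lambda T_\pm$, where
\begin{equation}
  T_\pm=T+\frac1\lambda\int_0^{\pm\infty}h_\pm h_\pm^\tp\,dx.
\end{equation}
We choose the parameters so that
\begin{equation}
  w_+^\tp T_+^{-1}w_+=w_-^\tp T_-^{-1}w_-=0.
  \label{neutral}
\end{equation}

To see that this is possible, parametrise $t$ by
\begin{equation}
  \frac1{t(E)}\equiv\frac{A_0^2\,r(E)}{A(E)^2}\pmod{E^n},
\end{equation}
with $r=1+r_1E+\cdots+r_{n-1}E^{n-1}$. Let $[E^k]$ denote the coefficient of
$E^k$. Then $(T^{-1})_{ij}=[E^{n-1-i-j}]\,t^{-1}$, and at $1/\lambda=0$ the
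conditions \eqref{neutral} become
\begin{equation}
  [E^{n-1}]\ r\,(1\pm\eta B/A)^2=0.
  \label{limit}
\end{equation}
Both hold at $r_{n-1}=\eta=0$. The differentials of the left hand sides at this
point are
\begin{equation}
  dr_{n-1}\pm2\gamma\,d\eta,\qquad\gamma=[E^{n-1}]\ rB/A.
\end{equation}
By \eqref{nondeg}, $[E^1]\,B/A\neq0$. Thus $\gamma\neq0$ for $n=2$, and for
$n\ge3$ we fix $r_1,\ldots,r_{n-2}$ so that $\gamma\neq0$. The implicit function
theorem now solves \eqref{neutral}, with small $r_{n-1}$ and $\eta$, for all
large $\lambda$. We fix $\lambda$ so large that $T_\pm$ and $T$ have the same
signature $(p,q)$, $p+q=n$.

With respect to the form $T_\pm$, the hyperplane $X_\pm$ is the orthogonal
complement of $T_\pm^{-1}w_\pm$, which is a null vector by \eqref{neutral}.
So {\em the restriction of $T_\pm$ to $X_\pm$ has $p-1$ positive eigenvalues,
$q-1$ negative eigenvalues and one zero eigenvalue.}

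We can now check that $\det\Pi$ has no node. For $x\ge0$ we have
$\Pi(x)\ge\lambda T$, so $\Pi(x)$ has at least $p$ positive eigenvalues.
On the other hand, $T_+\le0$ on a $q$-dimensional subspace of $X_+$, and for
$\xi\neq0$ in this subspace
\begin{equation}
  \xi^\tp\Pi(x)\xi=\lambda\,\xi^\tp T_+\xi-\int_x^\infty(\xi^\tp v)^2dx<0.
\end{equation}
The inequality is strict because a non-zero solution of $\cH^ng=0$ cannot vanish
on an interval. So $\Pi(x)$ also has $q$ negative eigenvalues and is invertible.
For $x\le0$ the same argument applies, with $X_-$ and with the signs reversed.
By the criterion, \eqref{final} is an irreducible intertwiner.

It remains to show that $\tH$ is essentially self-adjoint. Suppose that it is in
the limit circle case at $+\infty$. Since $R^n=0$, \eqref{dual} gives
$\tH^n\tilde v=0$. Then $\tilde v$ is square integrable and $\Pi^{-1}$ is
bounded on $[0,\infty)$, so the $q$ negative eigenvalues of $\Pi(x)$ stay below
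some $-\varepsilon<0$. Let $Y$ be a limit of the corresponding spectral
subspaces along a sequence $x\to\infty$. As $\Pi$ is increasing,
$\xi^\tp\Pi(x)\xi\le-\varepsilon|\xi|^2$ for all $\xi\in Y$ and all $x$.
By \eqref{Pi} this implies $Y\subset X_+$, and $T_+$ is negative definite on $Y$.
This is impossible, since $\dim Y=q$. The end $-\infty$ is treated in the same
way, using the positive eigenvalues. This proves (B).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}

The Bagrov-Samsonov conjecture is false for smooth real potentials on the line.
Irreducible intertwiners exist in every even order and in no odd order above
one, so the first failure occurs at order four. Essential self-adjointness of
the two Hamiltonians does not restore the conjecture, but that of all powers of
$\cH$ does. It has long been known that a limit point expression can have a
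square which is not limit point \cite{ce}, and the potential \eqref{VB} is of
this kind.

The family
\begin{equation}
  V(x)=-(1+x^2)^{\nu/2}
\end{equation}
shows that the bound in (C) is sharp. For $\nu\le2$ every intertwiner factorises
into blocks of orders one and two. For $\nu>2$ the WKB amplitude $|V|^{-1/4}$ is
square integrable, both ends are in the limit circle case, and (A) applies.

Two comments on the scope of the results are in order. First, by the argument of
section two, every counterexample on the line has a Hamiltonian which is
unbounded below. The intertwining relation is an identity between differential
expressions, and we do not assert that the self-adjoint operators in (B) are
iso-spectral. Second, irreducibility refers to the operator $L$ itself. One may
also ask whether $L$ becomes factorisable after multiplication by a suitable
polynomial in $\cH$, a weaker form of reducibility considered in \cite{as,sok}.
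That question is not decided here for the transformations \eqref{final}.

\end{document}
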